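\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\e}{\end{equation}}
\newtheorem{result}{Result}

\begin{document}

\title{\bf\Large Weak Scale as the Global Maximum of the Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hamada, Kawai and Kawana found that the radiation $S_{rad}$ left by baryon decay has a peak, at most one percent high, near the Higgs expectation value $v_h=300$\,GeV. We show that this peak disappears when the nucleon sigma terms of lattice QCD are used. We then show that a much higher peak exists if $\Delta B=2$ interactions destroy nuclei before protons decay. We reduce the late-time Friedmann equation to the Blasius equation and bound $S_{rad}$ from both sides, so that no nuclear parameter has to be fitted. Suppose that the QCD scale is fixed, as in the earlier work, and that nuclei decay at least $10^3$ times faster than protons. For central values of the hadronic inputs, the maximum over the entire region where the free proton is stable then satisfies
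\[
270\,\text{GeV}<v_h<394\,\text{GeV},
\]
whatever the nuclear branching ratios are. The window becomes $320$--$370$\,GeV in the limit of fast nuclear decay with constant branching ratios. The peak is the maximum over all $v_h>0$ if a quarter of the free neutrons annihilate where the proton is unstable. We also treat the case where the strong coupling is fixed at high energy.
\end{abstract}

\section{Introduction and Review of the Baryon History}\label{sec:int}

According to the maximum entropy principle, or the Big Fix, wormholes tune the parameters of the Standard Model so as to maximize $S_{rad}=a^4\rho_{rad}$ at the final stage of the universe \cite{Coleman,KO}. Kawai and Okada proposed to determine the weak scale from the radiation released by proton decay \cite{KO}. Hamada, Kawai and Kawana (HKK) added the effect of helium, first at fixed quark masses \cite{HKK1} and then at fixed Yukawa couplings \cite{HKK2}. They used the fitted formula
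\be
S_{rad}\propto (N_Bm_p)^{4/3}\tau_p^{2/3}\,(1-cX_n),\qquad c=\frac1{100}\ \text{or}\ \frac1{50},
\label{eq:HKK}
\e
where $N_B$ is the baryon number, $m_p$ and $\tau_p$ are the proton mass and lifetime, and $X_n$ is the neutron fraction. In \cite{HKK2} they obtained a maximum at $v_h={\cal O}(300\,\text{GeV})$ in the region $m_n>m_p$. They left open whether it is the global maximum, and noted that even the sign of $c$ depends on unknown nuclear physics.

We know of no later improvement of that calculation. The subsequent work \cite{HKK3} concerns other parameters. The $v_h$ dependence of Big Bang Nucleosynthesis (BBN) has been studied in detail \cite{DSW,BBN}, and the need for hydrogen is the basis of well-known anthropic arguments for the weak scale \cite{ABDS,HPR}. Hydrogen is also central here, but only because it is the longest-lived form of baryonic matter.

We adopt the following scenario.

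\medskip
\noindent\underline{\it Assumptions for the Late Universe}

\medskip
\noindent (I): As in \cite{HKK1,HKK2}, the dark matter decays early and the dark energy relaxes to its critical value. The expansion during baryon decay is driven by the baryons and their decay products, and the latter end up as radiation.

\medskip
\noindent (II): Also as in \cite{HKK1,HKK2}, the universe is homogeneous and stellar burning is ignored. A free nucleon has mass $m_p$ and turns into radiation with lifetime $\tau_p$. As in \cite{HKK2}, $N_B$ does not depend on $v_h$.

\medskip
\noindent (III): Nuclei decay through a $\Delta B=2$ interaction, such as neutron--antineutron mixing \cite{nnbar}, on a time scale $\tau_A\ll\tau_p$.

\medskip
Assumption (III) is new. It replaces the choice $\tau_{He}\simeq\tau_p/4$ of HKK, and Section~\ref{sec:old} shows that this choice cannot be kept. The present limit on the $\Delta B=2$ lifetime of a neutron in oxygen is $3.6\times10^{32}$ years \cite{SK}. Hence $\tau_A/\tau_p=10^{-3}$ is allowed for the value $\tau_p=10^{36}$ years used in \cite{HKK2}.

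The baryons then pass through three stages.
\begin{itemize}
\item {\it Stage 1}: BBN binds a fraction $Y$ of them into $^4$He. For $m_n>m_p$ we have $Y=2X_n$.
\item {\it Stage 2}: Each helium nucleus loses two baryons. The other two either fly apart, or remain bound and annihilate in turn. The average fraction $\kappa$ of the four baryons that is destroyed therefore obeys
\be
\frac12\le\kappa\le1 .
\label{eq:kappa}
\e
An isolated proton is unaffected, because electric charge and energy are conserved.
\item {\it Stage 3}: The remaining $N_B(1-\kappa Y)$ nucleons decay. The radiation of Stage 2 has been redshifted by then, so this stage determines $S_{rad}$.
\end{itemize}

We vary $v_h$ with the Yukawa couplings, the electroweak gauge couplings and the Higgs self coupling fixed. With $v_0=246.2$\,GeV, we write
\be
\Lambda_{QCD}\propto v_h^{\nu},\qquad \xi:=\left(\frac{v_h}{v_0}\right)^{1-\nu}.
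\e
Thus $\xi$ is the ratio $m_q/\Lambda_{QCD}$ in units of its observed value. HKK take $\nu=0$. If the strong coupling is instead fixed above the top mass, one-loop matching gives $\Lambda_{QCD}^9\propto(m_cm_bm_t)^{2/3}$, so that $\nu=2/9$ \cite{SVZ}. We treat both cases, and neglect the logarithmic running of the other couplings.

\medskip
\noindent{\it\textbf{Summary}}: For $\nu=0$, the maximum of $S_{rad}$ lies between $1.1v_0$ and $1.6v_0$, and Eq.~(\ref{eq:kappa}) is all we need to know about the products of nuclear decay. The statement covers a larger region than that of \cite{HKK2}, and with one further condition it covers all $v_h>0$. For $\nu=2/9$ and fast nuclear decay, the maximum in the region $m_n\ge m_p$ lies between $127$ and $415$\,GeV. The precise statements are in Result~\ref{res:main}. They are proved within the hadronic and BBN parametrizations of Section~\ref{sec:para}, which have the same form as those of HKK but are normalized to data and lattice results.

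\medskip
Section~\ref{sec:rad} solves the late-time problem. Section~\ref{sec:para} gives the $v_h$ dependence of its inputs, and Section~\ref{sec:big} locates the maximum. Section~\ref{sec:sum} discusses the limits of the result.

\section{Radiation at the Final Stage}\label{sec:rad}

Let $M(t)/a^3$ and $S(t)/a^4$ be the matter and radiation densities. In units where $3M_{pl}^2=1$, the Friedmann equation is
\be
(a\dot a)^2=aM+S,\qquad a(0)=S(0)=0 .
\label{eq:fried}
\e
When a rest mass $dM$ disappears, $S$ grows by $a\,dM$ for a free nucleon and by at most this amount for a nucleus. We want $S_{rad}=S(\infty)$.

First take free nucleons only, $M=M_1e^{-t/\tau_p}$, and call the scale factor $b$. In conformal time, $d\eta=dt/b$, Eq.~(\ref{eq:fried}) reads $b_\eta^2=bM+S$. Since $S_\eta=-bM_\eta$, one derivative gives $b_{\eta\eta}=M/2$. A second derivative gives
\be
b_{\eta\eta\eta}+\frac{b\,b_{\eta\eta}}{\tau_p}=0,\qquad b(0)=b_\eta(0)=0 .
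\e
This is the Blasius equation of boundary layer theory. It is known that the solution of $\psi'''+\psi\psi''=0$ with $\psi(0)=\psi'(0)=0$ and $\psi'(\infty)=1$ has $\psi''(0)=\beta_0=0.46960\ldots$ \cite{Blasius}. Therefore $b=\tau_pk\,\psi(k\eta)$ with $k^3=M_1/(2\beta_0\tau_p)$, and
\be
S_{rad}=b_\eta(\infty)^2=(2\beta_0)^{-4/3}M_1^{4/3}\tau_p^{2/3}.
\label{eq:blasius}
\e
Restoring the Planck mass, we find for a universe of pure hydrogen
\be
S_H=1.0872\times\frac{(N_Bm_p)^{4/3}\,\tau_p^{2/3}}{(3M_{pl}^2)^{1/3}} .
\e
The powers are those of \cite{KO,HKK1}. The coefficient agrees with the value $1.09$ that Scherrer and Turner obtained numerically for decaying relics \cite{ST}.

Next we include helium.

\begin{result}\label{res:rad}
Let each helium nucleus, of mass at most $4m_p$, go through any chain of decays that has mean duration at most $\tau_A$ and leaves on average $4(1-\kappa)$ free nucleons. Then
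\be
(1-\kappa Y)^{4/3}\ \le\ \frac{S_{rad}}{S_H}\ \le\ (1-\kappa Y)^{4/3}+7\,Y\left(\frac{\tau_A}{\tau_p}\right)^{2/3}.
\label{eq:bound}
\e
\end{result}

The proof is in \ref{app:proof}. The binding energy of helium and the energy lost by pions inside the nucleus, which determine $c$ in Eq.~(\ref{eq:HKK}), do not appear. For small $Y$ and $\tau_A\ll\tau_p$, Eq.~(\ref{eq:bound}) corresponds to $c=8\kappa/3\ge4/3$. The sign of the helium effect is now certain, and its size is about a hundred times larger.

\section{$v_h$ Dependence of $S_H$ and $Y$}\label{sec:para}

From here on, a prime denotes $d/d\ln\xi$.

\subsection{Hydrogen Radiation $S_H$}

We keep the three hadronic formulas of \cite{HKK2}. The proton mass is linear in the quark masses, $m_\pi^2\propto m_q\Lambda_{QCD}$, and $\tau_p^{-1}\propto m_p^5(1-r)^2$ with $r=m_\pi^2/m_p^2$. In our notation,
\be
m_p\propto v_h^\nu\,(1-f+f\xi),\qquad r=\frac{r_0\,\xi}{(1-f+f\xi)^2},\qquad r_0=0.021 .
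\e
By the Feynman--Hellmann theorem, $f=(\sigma_{\pi N}+\sigma_s)/m_p$. The strange quark must be included, since its mass also scales with $v_h$. A recent lattice calculation gives $\sigma_{\pi N}=53.0(7.6)$\,MeV and $\sigma_s=58.2(17.1)$\,MeV \cite{sigma}. We therefore use
\be
f=0.12,
\e
whose uncertainty is $0.02$. The parameters of \cite{HKK2} correspond to $f=0.014$.

The normalized hydrogen radiation and its logarithmic slope are
\begin{align}
h(\xi)&:=\frac{S_H(v_h)}{S_H(v_0)}=\frac{\xi^{-p_0}}{(1-f+f\xi)^2}\left(\frac{1-r_0}{1-r}\right)^{4/3},
& p_0&:=\frac{2\nu}{1-\nu},\label{eq:h}\\
p(\xi)&:=-(\ln h)'=p_0+2\phi-\frac43\,\frac{r}{1-r}\,(1-2\phi),
& \phi&:=\frac{f\xi}{1-f+f\xi}.
\end{align}
We have $r=r_0\phi(1-\phi)/[f(1-f)]<0.05$, so that $\frac43\frac r{1-r}\le0.28\,\phi(1-\phi)$. Since $\phi(1-\phi)(1-2\phi)\le1/(6\sqrt3)$, it follows that
\be
p-p_0\ge\max(1.7\phi,\ 2\phi-0.027)\quad\text{for all }\xi,\qquad
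p-p_0\le2\phi\quad\text{for }\phi\le\tfrac12 .
\label{eq:p}
\e
In particular, $h$ is strictly decreasing. At $v_0$, the slope $d\ln S_H/d\ln v_h$ is $-0.22$ for $\nu=0$ and $-0.61$ for $\nu=2/9$. In \cite{HKK2} it is about $-0.002$.

\subsection{Helium Fraction $Y$}

The neutron--proton mass difference is
\be
Q=\left(\frac{v_h}{v_0}\right)^{\nu}(A\xi-M_{em}),\qquad M_{em}=1.00\,\text{MeV},\qquad A=2.293\,\text{MeV}.
\e
Here $M_{em}$ is the lattice value, with an uncertainty of $0.16$\,MeV \cite{BMW}, and $A$ reproduces the observed $Q_0=1.293$\,MeV. Let $m_{e0}=0.511$\,MeV be the observed electron mass. Then
\be
q:=\frac Q{m_e}=\frac{A-M_{em}/\xi}{m_{e0}} .
\e
The neutron is heavier than the proton for $\xi>\xi_Q=0.436$. The free proton is stable against beta decay for $q>-1$, that is, for $\xi>\xi_r=0.357$.

Following \cite{HKK2}, we write $Y$ as a freeze-out factor times a beta decay factor:
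\be
Y=\frac{2e^{-u}}{1+e^{|z|}},\qquad z=\frac Q{T_{dec}},\qquad u=\frac{t_{BBN}}{\tau_n}.
\label{eq:Y}
\e
The absolute value covers $Q<0$, where protons are the minority. Equating the weak rate $\sim G_F^2T^5$ with the expansion rate gives $T_{dec}\propto v_h^{4/3}$. The neutron decay rate is $\tau_n^{-1}\propto G_F^2m_e^5F(q)$, where $F=0$ for $q\le1$ and otherwise
\begin{align}
F(q)&=\int_1^q dy\,y\sqrt{y^2-1}\,(q-y)^2
=\frac{2q^4-9q^2-8}{60}\sqrt{q^2-1}+\frac q4\,\text{arccosh}\,q,\\
F_q&:=\frac{dF}{dq}=\frac{q(2q^2-5)}{12}\sqrt{q^2-1}+\frac14\,\text{arccosh}\,q .
\end{align}
Finally, $t_{BBN}\propto T_{BBN}^{-2}\propto B_d^{-2}$. For the deuteron binding energy we take $B_d\propto\Lambda_{QCD}\,\xi^{-0.86}$. The exponent is the central value of \cite{Berengut} and is uncertain by about $0.5$. Altogether,
\be
z=z_0\,\frac{A\xi-M_{em}}{Q_0\,\xi^{s}},\qquad
u=u_0\,\xi^{n}\frac{F(q)}{F_0},\qquad
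s=\frac{4/3-\nu}{1-\nu},\qquad n=\frac{1-2\nu}{1-\nu}+1.72,
\label{eq:zu}
\e
with $F_0=F(Q_0/m_{e0})=1.633$.

We fix the two constants from the observed $Y=0.245$ and from the response $\partial\ln Y/\partial\ln\tau_n=0.73$ of a full BBN network \cite{DSW}. In Eq.~(\ref{eq:Y}) this response equals $u_0+\frac13z_0/(1+e^{-z_0})$, and we obtain
\be
z_0=1.655,\qquad u_0=0.27 .
\e
Three other entries of Table 1 of \cite{DSW} provide a test. At fixed $\tau_n$, Eq.~(\ref{eq:Y}) gives the responses $1.64$, $-0.71$ and $0.54$ to $Q$, $m_e$ and $B_d$. The network gives $1.55$, $-0.71$ and $0.68$.

We will need the derivatives
\be
z'=\frac{z_0}{Q_0}\,\frac{sM_{em}-(s-1)A\xi}{\xi^s},\qquad
u'=\frac{u_0}{F_0}\left(n\xi^nF+\frac{M_{em}}{m_{e0}}\,\xi^{n-1}F_q\right).
\label{eq:der}
\e
The function $u'$ is nonnegative and nondecreasing, because $n>1$ and $q$, $F$, $F_q$ are nondecreasing. The function $z'$ is positive and decreasing for $\xi<1.74$ if $\nu=0$, and for $\xi<1.45$ if $\nu=2/9$. Hence $Y$ decreases from $\xi_Q$ up to these values.

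\section{Big Fix of $v_h$}\label{sec:big}

\subsection{Absence of the Peak for Small $c$}\label{sec:old}

\begin{result}\label{res:old}
Suppose that $S_{rad}\propto h\,(1-cY/2)$ with $0\le c\le1/50$, as in Eq.~(\ref{eq:HKK}). For both values of $\nu$, and for any function $Y(v_h)$ with values in $[0,1]$,
\be
S_{rad}(0.9\,v_h)>S_{rad}(v_h)\qquad\text{whenever }v_h\ge0.6\,v_0 .
\e
\end{result}

To see this, note that Eq.~(\ref{eq:p}) gives $-d\ln h/d\ln v_h=(1-\nu)p\ge0.11$ for $v_h\ge0.54v_0$. Lowering $v_h$ by $10\%$ thus raises $\ln h$ by at least $0.11\ln(10/9)>0.0115$. It can lower $\ln(1-cY/2)$ by at most $-\ln0.99<0.0101$.

We can also find how large the helium effect must be. At $\xi_Q$ we have $Y=1$, and $h=1.134$ for $\nu=0$ or $h=1.82$ for $\nu=2/9$. If the maximum over $\xi\ge\xi_Q$ lies at some $v_h\ge v_0$, then $h(\xi_Q)(1-c/2)\le1$. This requires
\be
c>0.23\quad(\nu=0),\qquad c>0.90\quad(\nu=2/9).
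\e
Nuclei must therefore yield substantially less radiation than free protons, which is what assumption (III) provides.

\subsection{Global Maximum}

The region $\xi<\xi_r$ needs a separate condition, because there the free nucleons are stable neutrons.

\medskip
\noindent (IV): For $\xi<\xi_r$, at least a quarter of the free neutrons annihilate in the early universe.

\medskip
\noindent In \ref{app:nn} we estimate that neutron--antineutron mixing achieves this. We use (IV) only where it is explicitly mentioned.

\begin{result}\label{res:main}
Assume (I)--(III), and let $h$ and $Y$ be as in Section~\ref{sec:para}.
\begin{itemize}
\item[(a)] Let $\nu=0$ and $\tau_A\le10^{-3}\tau_p$, and let $\kappa\in[\frac12,1]$ depend on $v_h$ in any way. Every $v_h\ge\xi_rv_0\simeq88\,{\rm GeV}$ outside the window
\be
270\,{\rm GeV}<v_h<394\,{\rm GeV}
\e
gives less radiation than $v_h=1.5v_0$. Under (IV), this holds for every $v_h>0$ outside the window.
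\item[(b)] If moreover $\kappa$ is constant and $\tau_A/\tau_p\to0$, the maximum lies in
\be
320\,{\rm GeV}<v_h<370\,{\rm GeV}.
\e
\item[(c)] For $\nu=2/9$, constant $\kappa\in[\frac12,1]$ and $\tau_A/\tau_p\to0$, the maximum over the region $m_n\ge m_p$, which begins at $85\,{\rm GeV}$, lies in
\be
127\,{\rm GeV}<v_h<415\,{\rm GeV}.
\e
\end{itemize}
\end{result}

\noindent{\it Slope of the limiting function.} Define $\hat S_\kappa:=h\,(1-\kappa Y)^{4/3}$. By Result~\ref{res:rad}, this is a lower bound on $S_{rad}/S_H(v_0)$, and it is the limit of that ratio as $\tau_A/\tau_p\to0$. For constant $\kappa$ and $\xi\ge\xi_Q$,
\be
(\ln\hat S_\kappa)'=g-p,\qquad
g:=\frac43\,\frac{\kappa Y}{1-\kappa Y}\left(\frac{z'}{1+e^{-z}}+u'\right).
\e
Consider an interval $[\xi_1,\xi_2]$ on which $z'>0$. The monotonicity properties stated after Eq.~(\ref{eq:der}), together with $\kappa\ge\frac12$, give
\be
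g\ \ge\ g_{min}:=\frac23\,\frac{Y(\xi_2)}{1-Y(\xi_2)/2}\left(\frac{z'(\xi_2)}{1+e^{-z(\xi_1)}}+u'(\xi_1)\right)
\label{eq:gmin}
\e
throughout the interval. Equation~(\ref{eq:p}) gives $p\le p_{max}:=p_0+2\phi(\xi_2)$ there. Table~\ref{tab} lists these elementary expressions, and $g_{min}>p_{max}$ on every interval for which they are shown. We conclude that
\be
(\ln\hat S_\kappa)'>0\quad\text{on}\quad[\xi_Q,1.3]\ \ (\nu=0),\qquad[\xi_Q,0.6]\ \ (\nu=2/9).
\label{eq:inc}
\e

\begin{table}[t]
\centering
\begin{tabular}{c|c|ccccc|cc}
\hline
$\nu$&$\xi$&$z$&$z'$&$u$&$u'$&$Y$&$g_{min}$&$p_{max}$\\
\hline
$0$&$\xi_Q$&0&3.87&0&0&1&&\\
&0.6&0.951&2.21&0.000&0.003&0.557&0.57&0.151\\
&0.8&1.438&1.24&0.033&0.385&0.371&0.27&0.197\\
&0.9&1.567&0.951&0.111&1.02&0.309&0.28&0.219\\
&1.0&1.655&0.728&0.270&2.10&0.245&0.30&0.240\\
&1.1&1.716&0.555&0.542&3.72&0.177&0.33&0.261\\
&1.2&1.758&0.418&0.958&5.99&0.113&0.32&0.281\\
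&1.25&1.774&0.359&1.230&7.38&0.0848&0.37&0.291\\
&1.3&1.787&0.306&1.550&8.97&0.0609&0.32&0.301\\
&1.5&1.819&0.139&3.383&17.4&0.0095&&\\
&1.6&1.825&0.076&4.683&23.1&0.0026&&\\
\hline
$2/9$&$\xi_Q$&0&4.19&0&0&1&&\\
&0.55&0.785&2.67&0&0&0.626&0.81&0.711\\
&0.6&0.998&2.23&0.000&0.003&0.539&0.75&0.723\\
&1.4&1.749&0.042&2.133&11.0&0.0351&&\\
\hline
\end{tabular}
\caption{Values of Eqs.~(\ref{eq:Y}), (\ref{eq:zu}) and (\ref{eq:der}). The last two columns refer to the interval that starts at the preceding row.}
\label{tab}
\end{table}

\medskip
\noindent{\it Proof of (a).} For $\nu=0$, Eq.~(\ref{eq:h}) gives
\[
\begin{array}{c|ccccccc}
\xi&0&\xi_Q&0.8&1&1.1&1.5&1.6\\ \hline
h&1.2553&1.1342&1.0450&1&0.9785&0.8986&0.8800
\end{array}
\]
At $\xi=1.5$, for any $\kappa\le1$,
\be
\frac{S_{rad}}{S_H(v_0)}\ge0.8986\,(1-0.0095)^{4/3}>0.887 .
\label{eq:ref}
\e
On the other hand, Result~\ref{res:rad} with $\kappa\ge\frac12$ and $\tau_A\le10^{-3}\tau_p$ gives
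\be
\frac{S_{rad}}{S_H(v_0)}\le U:=h\left[(1-Y/2)^{4/3}+0.07\,Y\right]=\hat S_{1/2}+0.07\,hY .
\e
The square bracket decreases with $Y$. We now go through the regions outside the window.
\begin{itemize}
\item For $\xi\ge1.6$, the bracket is at most one, so $U\le h(1.6)<0.881$.
\item For $\xi_Q\le\xi\le1.1$, $\hat S_{1/2}$ increases by Eq.~(\ref{eq:inc}), while $hY$ decreases. At $\xi=0.8$, $1$ and $1.1$, $\hat S_{1/2}$ is below $0.795$, $0.841$ and $0.865$. At $\xi=\xi_Q$, $0.8$ and $1$, the term $0.07hY$ is below $0.080$, $0.028$ and $0.018$. On the three subintervals, $U$ is therefore below $0.875$, $0.869$ and $0.883$.
\item For $\xi_r\le\xi\le\xi_Q$, we have $u=0$ and $|z|\le|z(\xi_r)|<0.923$, so $Y>0.568$. The bracket is below $0.681$, and $U<0.681\,h(0)<0.856$.
\item For $\xi<\xi_r$ we use (IV). The fraction of baryons that reaches Stage 3 is at most $\frac34(1-Y)+\frac12Y$. The bracket is then replaced by $(\frac34-\frac14Y)^{4/3}+0.07Y$, which is below $0.682$ for every $Y\in[0,1]$. The resulting bound is below $0.857$.
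\end{itemize}
All these bounds are smaller than Eq.~(\ref{eq:ref}), which proves (a).

\medskip
\noindent{\it Proof of (b).} On $[1.5,1.6]$, monotonicity and $\kappa\le1$ give
\be
g\le\frac43\,\frac{Y(1.5)}{1-Y(1.5)}\,\bigl(z'(1.5)+u'(1.6)\bigr)<0.30,\qquad
p\ge2\phi(1.5)-0.027>0.31 .
\e
Thus $(\ln\hat S_\kappa)'<0$ there. Together with Eq.~(\ref{eq:inc}) and part (a), this places the maximum in $1.3<\xi<1.5$.

\medskip
\noindent{\it Proof of (c).} For $\nu=2/9$ we have $h(1.4)=0.7572$ and $h(1.5)=0.7128$. Hence
\[
\hat S_\kappa(1.4)\ge0.7572\,(1-0.0351)^{4/3}>0.721,
\]
whereas $\hat S_\kappa\le h<0.713$ for all $\xi\ge1.5$. By Eq.~(\ref{eq:inc}), the maximum lies in $0.6<\xi<1.5$. Since $v_h=v_0\,\xi^{9/7}$, this is the stated window. \hfill$\square$

\medskip
We add four remarks.

First, the peak is high. For $\nu=0$ we have $\hat S_\kappa(\xi_Q)<0.451$, so the radiation rises by a factor of more than $1.9$ between $m_n=m_p$ and the maximum. In Eq.~(\ref{eq:HKK}) the rise is at most about $1\%$.

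Second, an upper bound on the weak scale follows without Eq.~(\ref{eq:Y}). The observed $Y=0.245$ gives $S_{rad}(v_0)/S_H(v_0)>0.687$. At other values of $v_h$ this ratio is at most $h$, provided $\tau_A\le10^{-3}\tau_p$. Now $h(2.9)=0.681$ for $\nu=0$, and $h(1.6)=0.673$ for $\nu=2/9$. The maximum therefore lies below $720$\,GeV or $460$\,GeV, respectively, however BBN proceeds at other values of $v_h$.

Third, the windows refer to central values of the inputs, but the position in (b) is stable. Near the peak $g$ falls steeply, with $(\ln g/p)'\approx-10$. By linearizing the condition $g=p$, we estimate that the quoted errors of $f$, $M_{em}$ and the exponent of $B_d$ each move the peak by a few percent. The lower end of the window in (c) is tied to $\xi_Q$, and is more sensitive to $M_{em}$.

Fourth, we can supply the coefficient in the relation $v_h\sim T_{BBN}^2/(M_{pl}y_e^5)$ of \cite{HKK2}. We insert
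\[
\tau_n^{-1}=\frac{G_F^2|V_{ud}|^2(1+3g_A^2)\,m_e^5F}{2\pi^3},\qquad
t_{BBN}=\sqrt{\frac{45}{2\pi^2{\cal N}}}\,\frac{M_{pl}}{T_{BBN}^2}
\]
into the definition of $u$, where ${\cal N}\simeq3.36$ counts the relativistic degrees of freedom. This gives
\be
v_h=\frac{32\pi^4\sqrt{{\cal N}/45}}{|V_{ud}|^2(1+3g_A^2)}\,\frac{u}{F(q)}\times\frac{T_{BBN}^2}{M_{pl}\,y_e^5}.
\e
In the window of (b), $0.33<u/F<0.50$. The coefficient thus lies between $50$ and $80$, with $T_{BBN}$ evaluated at the peak.

\section{Summary and Discussion}\label{sec:sum}

With realistic sigma terms, the radiation per proton falls with $v_h$ at least a hundred times faster than in \cite{HKK2}. A percent-level helium effect cannot compete with this slope. If nuclei decay first, however, helium loses at least half of its baryons before the final radiation is produced. Then $S_{rad}$ favors lighter protons on the one hand and more hydrogen on the other, and the two effects balance at a few hundred GeV.

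The result has the following limitations.
\begin{itemize}
\item For $\nu=0$, the peak in (b) lies $30$--$50\%$ above the observed value. The window for $\nu=2/9$ contains $246$\,GeV, but it is wider. We have explained the scale, not the precise value.
\item For $\nu=2/9$, $h$ keeps growing at small $v_h$. The peak need not be the absolute maximum once $m_n<m_p$ is allowed.
\item The formula for $\tau_p$, taken from \cite{HKK2}, assumes that the decay matrix element scales as $m_p^2$. This matters for $\nu=0$, where a matrix element independent of the quark masses would reverse the sign of $p$. For $\nu=2/9$, the slope at $v_0$ would only change from $-0.61$ to about $-0.37$.
\item Equation~(\ref{eq:h}) is an extrapolation far from $v_0$. In that region the proof of (a) uses only the inequalities $h\le h(1.6)$ for $\xi\ge1.6$ and $h<1.26$ for $\xi\le\xi_Q$.
\item A $\Delta B=2$ interaction of observable strength can erase a baryon asymmetry made at a very high temperature. The asymmetry should be generated later, for example by the decay of the mediators \cite{baryo}. We have assumed that its size is independent of $v_h$.
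\item Stellar burning converts hydrogen into nuclei. Its dependence on $v_h$ is absent from the homogeneous treatment, and would be the next effect to include.
\end{itemize}

The mechanism can be tested. If $\tau_p\simeq10^{36}$ years, the condition of Result~\ref{res:main} requires a nuclear $\Delta B=2$ lifetime of about $10^{33}$ years or less, close to the present limit \cite{SK}. Conversely, a discovery of proton decay at a rate comparable with or above the $\Delta B=2$ rate in nuclei would exclude it.

\appendix
\def\thesection{Appendix \Alph{section}}

\section{Proof of the Bounds on $S_{rad}$}\label{app:proof}

We set $3M_{pl}^2=1$, $M_0=N_Bm_p$ and $M_1=M_0(1-\kappa Y)$.

\medskip
\noindent{\it Step 1: Properties of $a(t)$.} Divide the initial rest mass into elements $d\mu$. An element that disappears at time $T$ contributes $a(t)\,d\mu$ to $E(t):=aM+S$ for $t<T$. For $t>T$ it contributes $w\,a(T)\,d\mu$, where $0\le w\le1$, and $w=1$ for a free nucleon.

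Since $a$ increases, $E/a$ is nonincreasing and at most $M_0$. From $\dot a^2=(E/a)/a$ we see that $a$ is concave, and that
\be
a(t)\le\left(\tfrac94M_0t^2\right)^{1/3}.
\label{eq:amax}
\e
The mean decay times are finite, so $aM\to0$ and $S_{rad}=E(\infty)$.

Define the linear functional
\be
E_1[a](t):=M_1\int_0^\infty\frac{dt_p}{\tau_p}\,e^{-t_p/\tau_p}\,a\bigl(\min(t,t_p)\bigr).
\e
Let $T_A$ be the duration of the decay chain of a nucleus. A nucleon that it releases at a time $T_0\le T_A$ decays at $T_0+t_p$, where $t_p$ is an independent exponential time with mean $\tau_p$. Concavity and $a(0)=0$ imply
\[
a(\min(t,t_p))\le a(\min(t,T_0+t_p))\le a(\min(t,t_p))+a(T_A).
\]
Every other mass element of the nucleus contributes between $0$ and $a(T_A)\,d\mu$. The primordial and the released free nucleons have total mass $M_1$, and the nuclei have total mass at most $YM_0$. Equation~(\ref{eq:amax}) and Jensen's inequality therefore give
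\be
E_1[a]\le E\le E_1[a]+\delta,\qquad\delta:=YM_0\left(\tfrac94M_0\tau_A^2\right)^{1/3}.
\label{eq:sand}
\e
Note that $\delta<1.206\,Y(\tau_A/\tau_p)^{2/3}S_H$ for $Y>0$. If $M_1=0$, this already proves Eq.~(\ref{eq:bound}). If $Y=0$, Eq.~(\ref{eq:blasius}) does. We now take $M_1>0$ and $Y>0$.

\medskip
\noindent{\it Step 2: A comparison principle.} Let ${\cal E}[a]=E_1[a]+C$ with a constant $C\ge0$. Suppose that $a_\pm$ are continuous and positive for $t>0$, that $a_-/a_+$ is bounded near $t=0$, and that
\be
a_-^2\le2\int_0^t\sqrt{{\cal E}[a_-]}\,dt,\qquad a_+^2\ge2\int_0^t\sqrt{{\cal E}[a_+]}\,dt .
\e
Then $a_-\le a_+$. Indeed, let $L$ be the supremum of $a_-/a_+$ on an interval $(0,t]$. If $L>1$, then ${\cal E}[a_-]\le L\,{\cal E}[a_+]$ on that interval. This gives $a_-\le L^{1/4}a_+$, so $L\le L^{1/4}$, which is a contradiction.

\medskip
\noindent{\it Step 3: The lower bound.} The Blasius solution $b$ of Section~\ref{sec:rad} obeys $(b\dot b)^2=E_1[b]=:E_b$. Its final value $S_b:=E_b(\infty)$ equals $(1-\kappa Y)^{4/3}S_H$.

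Both $a$ and $b$ behave as $t^{2/3}$ near $t=0$. Step 2 with $C=0$, $a_-=b$ and $a_+=a$ gives $a\ge b$. Hence $S_{rad}\ge E_1[a](\infty)\ge S_b$.

\medskip
\noindent{\it Step 4: The upper bound.} Let $t_1=\tau_p\ln\frac43$, take $C=\delta$, and put
\be
a_+=\lambda b+\frac{2\delta}{M_1},\qquad\lambda=1+\frac{\delta}{E_b(t_1)} .
\e
Then
\be
{\cal E}[a_+]=\lambda E_b+3\delta,\qquad
(a_+\dot a_+)^2\ge\lambda^4E_b+\frac{4\delta}{M_1}\,\frac{E_b}{b}.
\e
For $t\le t_1$ we have $E_b/b\ge M_1e^{-t/\tau_p}\ge\frac34M_1$, so the last term is at least $3\delta$. For $t\ge t_1$ we have $(\lambda^4-\lambda)E_b\ge3(\lambda-1)E_b(t_1)=3\delta$, because $E_b$ increases. Thus $(a_+\dot a_+)^2\ge{\cal E}[a_+]$ at all times.

Step 2 with $a_-=a$ now gives $a\le a_+$. By Eq.~(\ref{eq:sand}),
\be
S_{rad}\le{\cal E}[a_+](\infty)=S_b+\left(3+\frac{S_b}{E_b(t_1)}\right)\delta .
\e
Integrating $b\dot b^2\ge\frac34M_1$ up to $t_1$ gives $b(t_1)^3\ge\frac{27}{16}M_1t_1^2$. Hence
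\[
E_b(t_1)\ge\tfrac34M_1b(t_1)>0.389\,M_1^{4/3}\tau_p^{2/3},
\]
and $S_b/E_b(t_1)<2.8$. Since $5.8\times1.206<7$, Eq.~(\ref{eq:bound}) follows. \hfill$\square$

\medskip
The proof uses $M_1$ only as the total mass that reaches Stage 3. It therefore also applies when some free nucleons have been removed at an early time, as in (IV).

\section{Annihilation of Free Neutrons}\label{app:nn}

This appendix gives an order-of-magnitude estimate in support of (IV), not a proof. The mechanism is known from oscillating asymmetric dark matter \cite{ADM}. We assume that there is no primordial magnetic field to suppress the oscillation.

Let $\omega=1/\tau_{n\bar n}$ be the neutron--antineutron mixing amplitude. In a gas of baryon density $n_B$, the antineutron energy is shifted relative to the neutron energy by
\be
V=\tfrac12\,n_B\langle\sigma v\rangle\,(\rho-i).
\e
Here $\langle\sigma v\rangle\sim10^{-15}\,\text{cm}^3/\text{s}$ describes annihilation, and $\rho$ is a ratio of forward scattering amplitudes. When $|V|$ is large compared with both $\omega$ and the expansion rate, second-order perturbation theory gives the neutron loss rate
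\be
\Gamma=\frac{2\omega^2|\text{Im}\,V|}{|V|^2}=\frac{4\omega^2}{n_B\langle\sigma v\rangle(1+\rho^2)} .
\e
During radiation domination $n_B\simeq3\times10^{22}\,(t/\text{s})^{-3/2}\,\text{cm}^{-3}$. The surviving fraction $\zeta$ therefore obeys
\be
\ln\frac1\zeta\gtrsim\frac85\,\frac{(\omega t)^2}{(1+\rho^2)\,n_B\langle\sigma v\rangle t}.
\e
At $t=10^{12}$\,s we have $n_B\langle\sigma v\rangle t\simeq30$. A quarter of the neutrons have disappeared by then if
\be
\tau_{n\bar n}\lesssim\frac{4\times10^{11}\,\text{s}}{\sqrt{1+\rho^2}} .
\e
Until that fraction is reached, $\omega^2/|V|^2$ is at most a few percent, so the expansion in $\omega/V$ is consistent.

A nuclear lifetime of $10^{33}$ years corresponds to $\tau_{n\bar n}\sim10^9$\,s \cite{SK}. The condition then holds for $|\rho|$ up to a few hundred. Nucleon scattering lengths of order $10$\,fm suggest $|\rho|\sim10$.

\end{document}
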